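\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{{\rm \bf E}}
\newcommand{\prob}{{\rm \bf P}}
\newcommand{\dN}{{\bf N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Short Proof of the Existence of Sunspot Equilibrium in Positive Recursive General Quitting Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Solan and Solan: positive recursive general quitting games have sunspot $\ep$-equilibria for all $\ep>0$.
The proof minimizes a linear function over two compact sets, and the only results it relies on are Nash's theorem for finite games and the weak law of large numbers.
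It also yields the existence of sunspot $\ep$-equilibria in quitting games with arbitrary payoffs.
\end{abstract}

\section{Introduction}

It is not known whether all finite stochastic games have a uniform equilibrium payoff.
The answer is positive for two players (Mertens and Neyman, 1981, in the zero-sum case; Vieille, 2000a, 2000b, in general) and for absorbing games with three players (Solan, 1999).
For four players the question is, to our knowledge, open even in the quitting games of Solan and Vieille (2001), where each player only decides when to stop.

More is known when the players can correlate their actions.
Private signals at every stage restore existence in all stochastic games (Solan and Vieille, 2002), and one private signal per player suffices in absorbing games (Solan and Vohra, 2002).
When the signals are public, one speaks of a \emph{sunspot equilibrium}.
Solan and Solan (2020) established the existence of sunspot $\ep$-equilibria in quitting games.
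Solan and Solan (2021) did the same for \emph{positive recursive general quitting games}, where a player may have several ways to continue, and the payoffs are zero before absorption and nonnegative after it.
Further classes of absorbing games were treated by Munk and Solan (2020).

We know of two routes to the theorem of Solan and Solan (2021).
The original proof passes to a family of quitting games, applies to them the 2020 theorem, which rests on linear complementarity problems, approximates the equilibrium set by smooth manifolds, and ends with a fixed point theorem derived from intersection theory.
The second route is the dynamical approach of Solan and Vieille (2025).
They define, by cases, a map on the approximately individually rational payoff vectors, implement each application of the map in a finite game using min-max threats, and concatenate these games along an orbit.
Their paper concerns absorbing games with a non-rectangular absorption structure.
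It announces a companion paper, which we have not seen, where the method is refined to cover all positive recursive stochastic games with public correlation.

In this paper we give a proof that needs none of these constructions.
Call a pair $(w,\rho)$ \emph{attainable} if, up to an arbitrarily small error, some strategy profile pays each player~$j$ at least $w_j-\rho$ and lets him get at most $w_j+\ep$ by deviating.
We want to bring the \emph{deficit} $\rho$ down to 0, and three facts are enough for that.
\begin{itemize}
\item The attainable pairs form a compact set, which is convex thanks to the public signal.
\item Playing first an equilibrium of the one-shot game with continuation payoff $w$ multiplies the deficit by the probability that nobody quits.
\item If $w$ gives every player at least what he gets by quitting alone, with equality for some player, then letting that player quit with probability $\ep$ multiplies the deficit by $1-\ep$ and preserves the equality.
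\end{itemize}
If the least deficit were positive, the second fact would place a minimizer inside an orthant.
By convexity, the least deficit outside the interior of this orthant would then be reached on its boundary, where the third fact lowers it further.

The two operations on payoff vectors are not new.
The first is the basic step of Solan and Vieille (2001).
Both are cases in the definition of the map of Solan and Vieille (2025), which is the work closest to ours.
Quitting by one indifferent player at a time goes back to Flesch, Thuijsman, and Vrieze (1997), and Solan and Solan (2020) combine it with public lotteries on the boundary of the same orthant.
Frequency tests are standard in absorbing games (Vrieze and Thuijsman, 1989; Solan, 1999).
So is the habit, in dynamic games generally, of describing a profile by its payoff and best-response values and of working with sets of such vectors rather than with strategies (compare Abreu, Pearce, and Stacchetti, 1990).
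Our contribution is the set of attainable pairs, whose allowance $\ep$ is not increased by either operation, and the two minimizations over it.
They replace the topology of the first route and the orbit of the second: no sequence of strategies is concatenated, and no errors are summed.

Section~\ref{section:model} presents the model and states the theorem.
The three facts are proved in Section~\ref{section:pairs}, and the theorem is deduced from them in Section~\ref{section:proof}.
Section~\ref{section:extensions} contains two extensions.

\section{The Model and the Main Result}
\label{section:model}

\subsection{General Quitting Games}

\begin{definition}
A \emph{general quitting game} $\Gamma=(I,(A_i^c)_{i\in I},u)$ consists of the following.
\begin{itemize}
\item A finite set $I$ of players.
\item For each $i\in I$, a finite nonempty set $A_i^c$ of \emph{continue actions}. Player~$i$ also has a \emph{quitting action} $Q_i$. We write $A_i:=A_i^c\cup\{Q_i\}$ and $A:=\times_{i\in I}A_i$.
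\item A payoff function $u:A\to[-1,1]^I$.
\end{itemize}
A profile $a\in A$ is \emph{absorbing} if $a_i=Q_i$ for some $i$.
The game is \emph{recursive} if $u$ vanishes on the nonabsorbing profiles, and \emph{positive} if $u$ takes its values in $[0,1]^I$.
It is a \emph{quitting game} if every player has exactly one continue action.
\end{definition}

In each stage $t\in\dN$ the players choose their actions simultaneously, and the chosen profile $a^t$ is observed by all.
Let $t_*\in\dN\cup\{\infty\}$ be the first stage at which $a^t$ is absorbing.
The payoff vector of a play is
\[ U:=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T u\bigl(a^{\min\{t,t_*\}}\bigr). \]
In a recursive game $U=u(a^{t_*})$ if $t_*<\infty$, and $U=\vec 0$ otherwise.

Functions on $A$ are extended multilinearly to mixed action profiles $x\in\times_{i\in I}\Delta(A_i)$, and $p(x)$ denotes the probability that somebody quits under $x$.
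Inequalities between vectors are coordinatewise, and a number added to a vector is added to each coordinate.

\subsection{Sunspot Equilibrium}

Suppose that before choosing their actions in stage $t$ the players all see a signal $y^t$, uniformly distributed on $[0,1]$ and independent of the past.
A \emph{strategy} of player~$i$ is then a sequence of measurable maps $\xi_i^t:[0,1]^t\times A^{t-1}\to\Delta(A_i)$, $t\in\dN$.
A strategy profile $\xi$ induces a probability $\prob_\xi$ on plays, with expectation $\E_\xi$.
Its \emph{payoff} and its \emph{best-response values} are
\[ \gamma(\xi):=\E_\xi[U], \qquad \beta_i(\xi):=\sup_{\sigma_i}\gamma_i(\sigma_i,\xi_{-i}),\quad i\in I, \]
where $\sigma_i$ ranges over all strategies of player~$i$.

\begin{definition}
The profile $\xi$ is a \emph{sunspot $\ep$-equilibrium} if $\beta(\xi)\le\gamma(\xi)+\ep$.
\end{definition}

\begin{theorem}[Solan and Solan, 2021]
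\label{theorem:main}
Let $\Gamma$ be a positive recursive general quitting game and let $\ep>0$.
Then $\Gamma$ has a sunspot $\ep$-equilibrium.
\end{theorem}

As is well known, the uniform version of the theorem follows at once.
In a positive recursive game, the expected average payoff in the first $T$ stages increases to $\gamma(\xi)$ for every profile $\xi$.
Hence a sunspot $\ep$-equilibrium is a $2\ep$-equilibrium for all sufficiently long finite horizons.

\section{Attainable Pairs}
\label{section:pairs}

Throughout this section and the next, $\Gamma$ is a positive recursive general quitting game and $\ep\in(0,1)$ is fixed.
We say that the players \emph{restart with} $\xi$ after some stage if from the next stage on they follow $\xi$ as if the game had just begun.
When the opponents of player~$j$ do so, his expected payoff, given the nonabsorbed history so far, is at most $\beta_j(\xi)$.

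\subsection{The Set of Attainable Pairs}

Let $X^c:=\times_{j\in I}\Delta(A_j^c)$ be the set of mixed action profiles under which nobody quits.
For $\alpha\in X^c$ define $d(\alpha)\in[0,1]^I$ by
\[ d_j(\alpha):=u_j(Q_j,\alpha_{-j}), \qquad j\in I. \]

\begin{definition}
Let $w\in[0,1]^I$, $\rho\in[0,1]$, and $\delta>0$.
A strategy profile $\xi$ \emph{implements $(w,\rho)$ up to $\delta$} if
\begin{equation}
\label{equ:implement}
\beta(\xi)\le w+\ep+\delta \qquad\hbox{and}\qquad \gamma(\xi)\ge w-\rho-\delta.
\end{equation}
The pair $(w,\rho)$ is \emph{attainable} if it can be implemented up to every $\delta>0$.
We call $\rho$ its \emph{deficit}, and denote by $W\subseteq[0,1]^I\times[0,1]$ the set of attainable pairs.
\end{definition}

\begin{lemma}
\label{lemma:convex}
The set $W$ is compact and convex, and it contains $(d(\alpha),1)$ for every $\alpha\in X^c$.
\end{lemma}

\begin{proof}
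A profile that implements a pair up to $\delta$ implements, up to $3\delta$, every pair within distance $\delta$ of it in the maximum norm.
So $W$ is closed, hence compact.

Let $\xi,\xi'$ be strategy profiles and let $\lambda\in(0,1)$.
Define $\widehat\xi$ as follows.
If $y^1<\lambda$, the players follow $\xi$, reading the first signal as $y^1/\lambda$.
Otherwise they follow $\xi'$, reading it as $(y^1-\lambda)/(1-\lambda)$.
Given either event the rescaled signal is uniform, so
\[ \gamma(\widehat\xi)=\lambda\gamma(\xi)+(1-\lambda)\gamma(\xi'), \qquad
\beta(\widehat\xi)\le\lambda\beta(\xi)+(1-\lambda)\beta(\xi'). \]
As the conditions in Eq.~\eqref{equ:implement} are linear, $W$ is convex.

Finally, let $\xi$ play $\alpha$ in every stage.
Then $\gamma(\xi)=\vec0\ge d(\alpha)-1$.
A deviating player~$j$ expects $d_j(\alpha)$ whenever he quits, and gets $0\le d_j(\alpha)$ if he never does, so $\beta(\xi)\le d(\alpha)$.
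\end{proof}

\subsection{Playing an Equilibrium of a One-Shot Game}

For $w\in[0,1]^I$ let $G(w)$ be the one-shot game with action sets $(A_j)_{j\in I}$ and payoff function
\[ u^w(a):=\begin{cases} u(a), & \hbox{if $a$ is absorbing},\\ w, & \hbox{otherwise}.\end{cases} \]
Like every finite game, it has an equilibrium in mixed actions (Nash, 1950).

\begin{lemma}
\label{lemma:nash}
If $(w,\rho)\in W$ and $x$ is an equilibrium of $G(w)$, then
\[ \bigl(u^w(x),\,(1-p(x))\rho\bigr)\in W. \]
\end{lemma}

\begin{proof}
Let $\xi$ implement $(w,\rho)$ up to $\delta$.
Let $\widehat\xi$ play $x$ in the first stage and then restart with $\xi$.
If nobody quits in the first stage, a deviating player~$j$ expects at most $w_j+\ep+\delta$.
Hence
\[ \beta_j(\widehat\xi)\le\max_{a_j\in A_j}u_j^w(a_j,x_{-j})+\ep+\delta=u_j^w(x)+\ep+\delta. \]
Moreover,
\[ \gamma(\widehat\xi)=u^w(x)+(1-p(x))(\gamma(\xi)-w)\ge u^w(x)-(1-p(x))\rho-\delta. \]
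So $\widehat\xi$ implements the new pair up to $\delta$.
\end{proof}

\subsection{Letting a Single Player Quit}

In the next lemma one player quits with probability $\ep$, while the others play $\alpha$.
They might prefer other continue actions at the moment he quits.
He therefore picks this moment secretly from a long block of stages, and the frequencies of their actions are tested at the end of the block.

\begin{lemma}
\label{lemma:single}
Let $(w,\rho)\in W$, $\alpha\in X^c$, and $i\in I$ satisfy $w\ge d(\alpha)$ and $w_i=d_i(\alpha)$.
Put $r:=u(Q_i,\alpha_{-i})$ and $w':=(1-\ep)w+\ep r$.
Then $w'_i=d_i(\alpha)$ and
\[ \bigl(w',\,(1-\ep)\rho\bigr)\in W. \]
\end{lemma}

\begin{proof}
Since $r_i=d_i(\alpha)=w_i$, we have $w'_i=w_i=d_i(\alpha)$.
Let $\xi$ implement $(w,\rho)$ up to $\delta$.
We construct a profile $\widehat\xi$ that implements $(w',(1-\ep)\rho)$ up to $2\delta$.

\bigskip
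\noindent\textbf{Step 1:} The profile and its payoff.

For $T\in\dN$ let $S$ be the event that
\[ t_*>T \qquad\hbox{and}\qquad \frac1T\sum_{t=1}^T u(Q_i,a^t_{-i})\le r+\delta. \]
Let $\zeta$ be the profile that plays $\alpha$ in the first $T$ stages, restarts with $\xi$ if $S$ has occurred, and otherwise plays $\alpha$ forever.
Under $\zeta$ the summands above are i.i.d.\ with mean $r$.
By the weak law of large numbers we can fix $T$ such that $\prob_\zeta(S)\ge1-\delta$.
Then $\gamma(\zeta)=\prob_\zeta(S)\gamma(\xi)\ge w-\rho-2\delta$.

The profile $\widehat\xi$ differs from $\zeta$ in one respect.
Player~$i$ privately draws $\tau$, which equals each of $1,\dots,T$ with probability $\ep/T$ and equals $\infty$ with probability $1-\ep$.
If $\tau$ is finite, he quits in stage $\tau$.%
\footnote{As a behavior strategy: in stage $t\le T$ he quits with probability $\ep/(T-(t-1)\ep)$, and otherwise plays $\alpha_i$.}
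Thus
\[ \gamma(\widehat\xi)=(1-\ep)\gamma(\zeta)+\ep r\ge w'-(1-\ep)\rho-2\delta. \]

\bigskip
\noindent\textbf{Step 2:} Deviations from $\zeta$.

Fix a player $j$, possibly $j=i$, and a strategy $\sigma_j$.
From now on $\prob$ and $\E$ refer to the profile $(\sigma_j,\zeta_{-j})$.
We claim that
\begin{equation}
\label{equ:two}
\E[U_j\one_S]\le(w_j+\ep+\delta)\,\prob(S), \qquad \E[U_j\one_{S^c}]\le w_j\,\prob(S^c).
\end{equation}
The first inequality holds because on $S$ the other players restart with $\xi$.
For the second, let $F_t:=S^c\cap\{t_*=t\}$.
On $F_t$ player~$j$ quits in stage $t$, while the others use $\alpha_{-j}$.
Whether $F_t$ occurs is determined by the play before stage $t$ and by $a_j^t$: for $t\le T$ we have $F_t=\{t_*=t\}$, and for $t>T$ the test has already been made.
So, given $F_t$, the distribution of $a^t_{-j}$ is $\alpha_{-j}$, and $\E[U_j\one_{F_t}]=d_j(\alpha)\prob(F_t)$.
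Summing over $t$ proves the claim, since $U_j=0$ when $t_*=\infty$ and $0\le d_j(\alpha)\le w_j$.

\bigskip
\noindent\textbf{Step 3:} Deviations from $\widehat\xi$.

If $j=i$, then $\widehat\xi_{-j}=\zeta_{-j}$ and $w'_j=w_j$, so Eq.~\eqref{equ:two} gives $\gamma_j(\sigma_j,\widehat\xi_{-j})\le w'_j+\ep+\delta$.

Let $j\ne i$.
To generate the play under $(\sigma_j,\widehat\xi_{-j})$, draw a play under $(\sigma_j,\zeta_{-j})$ and an independent $\tau$.
If $\tau$ is finite and $\tau\le t_*$, replace $a_i^\tau$ by $Q_i$.
When $\tau=\infty$, player~$j$ receives the payoff $U_j$ of the drawn play.
When $\tau$ is finite and the drawn play lies in $S$, he receives $u_j(Q_i,a^\tau_{-i})$, whose average over $\tau$ is at most $r_j+\delta$.
In the remaining case he receives at most 1.
Together with Eq.~\eqref{equ:two} and $r_j\ge0$, this gives
\begin{align*}
\gamma_j(\sigma_j,\widehat\xi_{-j})
&\le(1-\ep)\E[U_j]+\ep(r_j+\delta)\prob(S)+\ep\,\prob(S^c)\\
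&\le\bigl((1-\ep)(w_j+\ep+\delta)+\ep(r_j+\delta)\bigr)\prob(S)+\bigl((1-\ep)w_j+\ep\bigr)\prob(S^c)\\
&\le w'_j+\ep+\delta.
\end{align*}
Hence $\beta(\widehat\xi)\le w'+\ep+\delta$.
\end{proof}

\section{Proof of the Main Result}
\label{section:proof}

By Lemma~\ref{lemma:convex}, the set $W$ contains a pair $(w^*,\rho^*)$ of least deficit.
If $\rho^*=0$, then a profile that implements this pair up to $\ep$ is a sunspot $3\ep$-equilibrium.
As $\ep\in(0,1)$ is arbitrary, Theorem~\ref{theorem:main} follows once we rule out $\rho^*>0$.
So suppose that $\rho^*>0$.

\bigskip
\noindent\textbf{Step 1:} There is $\alpha\in X^c$ with $w^*\ge d(\alpha)$.

Let $\alpha$ be an equilibrium of $G(w^*)$.
By Lemma~\ref{lemma:nash} and minimality, $(1-p(\alpha))\rho^*\ge\rho^*$.
So $p(\alpha)=0$, that is, $\alpha\in X^c$.
In $G(w^*)$ player~$j$ gets $w_j^*$ under $\alpha$ and would get $d_j(\alpha)$ by quitting.
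Hence $w^*\ge d(\alpha)$.

\bigskip
\noindent\textbf{Step 2:} A second minimization.

Keep this $\alpha$, and set
\[ m(w):=\min_{j\in I}\bigl(w_j-d_j(\alpha)\bigr), \qquad W_0:=\{(w,\rho)\in W \colon m(w)\le0\}. \]
The set $W_0$ is compact and contains $(d(\alpha),1)$.
Let $(w,\rho)$ be a pair of least deficit in $W_0$, so that $\rho\ge\rho^*>0$.
By convexity, the segment from $(w,\rho)$ to $(w^*,\rho^*)$ lies in $W$, and the deficit along it is at most $\rho$.
Since $m(w)\le0\le m(w^*)$, the continuous function $m$ vanishes at some point of the segment.
This point, too, has least deficit in $W_0$, so we may assume that $m(w)=0$.

\bigskip
\noindent\textbf{Step 3:} The contradiction.

The equality $m(w)=0$ says that $w\ge d(\alpha)$ and $w_i=d_i(\alpha)$ for some player~$i$.
Lemma~\ref{lemma:single} provides a pair $(w',(1-\ep)\rho)\in W$ with $w'_i=d_i(\alpha)$.
This pair lies in $W_0$ and its deficit is smaller than $\rho$, contrary to the choice of $(w,\rho)$.
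Theorem~\ref{theorem:main} is proved.\ \rule{0.5em}{0.5em}

\section{Extensions}
\label{section:extensions}

The proof also applies when the players have finitely many quitting actions.
Let $d_j(\alpha)$ be the maximum of $u_j(q_j,\alpha_{-j})$ over the quitting actions $q_j$ of player~$j$, and in Lemma~\ref{lemma:single} let $Q_i$ be a maximizer.
The only other change is that $\E[U_j\one_{F_t}]$ is now at most, rather than equal to, $d_j(\alpha)\prob(F_t)$.

The assumption that the game is positive and recursive served only to make playing $\alpha$ forever hold each player~$j$ to $d_j(\alpha)$.
This supplied both a point of $W_0$ and a punishment for failing the test.
In quitting games there is nothing to test, and the assumption can be dropped.
We thus recover the existence theorem of Solan and Solan (2020), without linear complementarity problems.

\begin{theorem}[Solan and Solan, 2020]
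Let $\Gamma$ be a quitting game, not necessarily positive or recursive, and let $\ep>0$.
Then $\Gamma$ has a sunspot $\ep$-equilibrium.
\end{theorem}

\begin{proof}
After an increasing affine change of payoffs, $u$ takes its values in $[0,1]^I$, and we may assume that $\ep<1$.
The set $X^c$ has a single element $\vec C$; write $d:=d(\vec C)$.
Define $W$ as before.
Its compactness and convexity, and Lemma~\ref{lemma:nash}, hold with the same proofs.

If $d\le u(\vec C)$, then continuing forever is a 0-equilibrium.
Otherwise, the best-response values of this profile, $b_j:=\max\{d_j,u_j(\vec C)\}$, satisfy $m(b)=0$.
So the attainable pair $(b,1)$ can take the place of $(d(\alpha),1)$ in Section~\ref{section:proof}.

It remains to verify Lemma~\ref{lemma:single}.
Let $\xi$ implement $(w,\rho)$ up to $\delta$.
Under $\widehat\xi$, in the first stage player~$i$ quits with probability $\ep$ and the others continue; afterwards all restart with $\xi$.
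Then $\gamma(\widehat\xi)\ge w'-(1-\ep)\rho-\delta$.
Player~$i$ can get at most $\max\{d_i,w_i+\ep+\delta\}=w'_i+\ep+\delta$.
A player $j\ne i$ gets at most $(1-\ep)d_j+\ep\le w'_j+\ep$ if he quits in the first stage, and at most $(1-\ep)(w_j+\ep+\delta)+\ep r_j\le w'_j+\ep+\delta$ if he does not.
The argument of Section~\ref{section:proof} now applies unchanged.
\end{proof}

\bigskip

The proofs of Solan and Solan (2020, 2021) also describe the form of the equilibrium strategies, which ours does not.
We do not know whether our argument extends to general quitting games with arbitrary payoffs, where the punishment used in Lemma~\ref{lemma:single} is no longer available.

\end{document}
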